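\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\bk}{\mathbf k}
\newcommand{\ta}{\mathtt a}
\newcommand{\tR}{\mathtt R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\p}{\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\title{\bf Nonlinear $W$-constraints for KP tau-functions\\ and Kac--Schwarz operators}
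\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexandrov asked when a point of the Sato Grassmannian has a Kac--Schwarz operator of finite order. We show that this happens exactly when its tau-function satisfies a loop equation. Our main result is the nonlinear counterpart. The $W_{1+\infty}$ descendants of a tau-function obey a polynomial relation, beyond those valid for all tau-functions, if and only if a non-scalar differential operator of finite order preserves the point up to a finite-dimensional error. We deduce this from a theorem of Ax--Schanuel type for arbitrary families of tau-functions. As an application, the Mari\~no--Vafa generating function of triple Hodge integrals with irrational framing satisfies no loop equation, and all its algebraic differential equations in the times and the framing follow from the KP hierarchy.
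\end{abstract}

{\small\bf MSC 2020 Primary: 37K10, 81R10; Secondary: 12H05, 14N35.}

\tableofcontents

\section{Introduction}

The tau-functions of enumerative geometry and of matrix models satisfy equations of two kinds. The Hirota equations of the Kadomtsev--Petviashvili (KP) hierarchy are common to all of them. Other equations, such as string equations, Virasoro and $W$-constraints, and loop equations, single out a model. Kac and Schwarz \cite{KS} traced the equations of the second kind for two-dimensional gravity to differential operators preserving a point of the Sato Grassmannian. This has since been the standard way to produce constraints \cite{FKN,A1,A2,GJYZ}.

In this paper we go in the opposite direction. We start from an arbitrary constraint, possibly nonlinear and involving infinitely many times, and construct a differential operator from it.

\subsection{Kac--Schwarz operators and constraints}

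Let $H=\C((z^{-1}))$, $H_+=\C[z]$ and $H_-=z^{-1}\C[[z^{-1}]]$. The big cell of the Sato Grassmannian consists of the subspaces $\W\subset H$ complementary to $H_-$. Its points correspond to the KP tau-functions $\tau_\W(\bt)$ with $\tau_\W(\mathbf 0)=1$ \cite{Sato}. Let $\D=H[\p_z]$ be the algebra of differential operators of \emph{finite} order.

\begin{definition}
An operator $\ta\in\D$ is a \emph{Kac--Schwarz (KS) operator} of $\W$ if $\ta\W\subset\W$. It is an \emph{almost KS operator} if $\dim(\ta\W+\W)/\W<\infty$.
\end{definition}

Alexandrov \cite[Section 2.3]{A2} showed that, if infinite order is allowed, every point has a canonical pair of KS operators. He asked when there are operators of finite order. These are the ones that give differential equations of finite order for the tau-function. They have been described for particular classes of points, including generalized Kontsevich models \cite{KS,A2,GJYZ} and the adelic Grassmannian \cite{CGYZ}. The condition that $z^k$ be an almost KS operator defines Krichever's rational reductions \cite{Kr,HL}.

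Let $J(z)=\sum_{k>0}(kt_kz^{k-1}+z^{-k-1}\p_k)$ be the bosonic current. A \emph{local operator} is a finite sum of operators
\[
\res_z\, g(z):\!J^{(k_1)}(z)\cdots J^{(k_n)}(z)\!:\,,\qquad g\in H,\quad n\ge0 .
\]
Each $\ta\in\D$ defines a local operator $\widehat\ta$. These special local operators form the algebra $W_{1+\infty}$ of additional symmetries \cite{OS,ASvM}, which contains the Heisenberg and Virasoro operators.

\begin{definition}
A \emph{loop equation} is an equation $X\tau=c\tau$, where $X$ is a non-scalar local operator and $c\in\C$. A \emph{polynomial $W$-constraint} is an equation
\[
P(X_1\tau,\dots,X_n\tau)=0,
\]
where $P$ is a polynomial and the $X_i$ lie in the associative algebra generated by $1$ and all $\widehat\ta$. It is \emph{universal} if it holds for every KP tau-function with $\tau(\mathbf0)\neq0$.
\end{definition}

\begin{theorem}\label{T1}
Let $\W$ be a point of the big cell.
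\begin{enumerate}
\item[(a)] $\tau_\W$ satisfies a loop equation if and only if $\W$ has a non-scalar KS operator of finite order.
\item[(b)] $\tau_\W$ satisfies a non-universal polynomial $W$-constraint if and only if $\W$ has a non-scalar almost KS operator of finite order.
\end{enumerate}
\end{theorem}

For loop equations with $X=\widehat\ta$, part (a) is the classical correspondence of \cite{KS,FKN}, and the general case has a short proof. Part (b) is the main result. The word ``almost'' cannot be removed from it (Remark \ref{R1}). Proposition \ref{Pcomplete} refines (b) by giving a condition under which the linear constraints and the Hirota equations imply all the nonlinear ones.

\subsection{Families of tau-functions}

The descendants $X_i\tau$ are combinations of derivatives of a family of tau-functions with respect to its parameters. We determine when such derivatives are as independent as the hierarchy allows.

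Let $\tau(\bs;\bt)\in\C[[\bs,\bt]]$, $\bs=(s_1,\dots,s_m)$, be a KP tau-function in $\bt$ with $\tau(\mathbf0;\mathbf0)\ne0$. Let $\W$ be its point at $\bs=\mathbf0$, and let
\[
v_1,\dots,v_m\in\Hom(\W,H/\W)
\]
be the tangent vectors of the family. Every $\ta\in\D$ also defines a tangent vector $[\ta]\in\Hom(\W,H/\W)$. Let $A_{ij}(\bs;\bt)$ be the affine coordinates of the point moved by the KP flows (Section \ref{Skernel}), and expand
\[
\tau(\bs;\bt)=\tau_0(\bt)\exp\sum_{\beta\neq0}F_\beta(\bt)\,\bs^\beta,\qquad
A_{ij}(\bs;\bt)=\sum_\beta A_{\beta,ij}(\bt)\,\bs^\beta .
\]
The hierarchy expresses every derivative $\p_\bs^\beta\p_\bt^\alpha\tau|_{\bs=\mathbf 0}$ as a universal polynomial in $\tau_0$, $F_\beta$ and $A_{\beta,ij}$. Let $\bk_0$ be the field of quotients of formal series in finitely many linear forms $\sum_k c_kt_k$. The forms may be infinite sums.

\begin{theorem}\label{T2}
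The series $\tau_0$, $F_\beta$, $A_{\beta,ij}$ are algebraically independent over $\bk_0$ if and only if the following condition holds:
\begin{equation}\label{cond}
\text{for $c\in\C^m$ and $g\in H$, the map $\textstyle\sum_l c_lv_l-[g]$ has finite rank only if $c=0$ and $g\in\C$.}
\end{equation}
In this case every algebraic relation over $\bk_0$ between the derivatives $\p_\bs^\beta\p_\bt^\alpha\tau|_{\bs=\mathbf 0}$ holds for all families of KP tau-functions.
\end{theorem}

As in Ax's theorem on exponentials \cite{Ax}, a linear condition of the first order controls all algebraic relations. The closest classical result for KP is Mulase's theorem \cite{Mu}, which recovers an algebraic curve from a finite-dimensional orbit of the flows. Here a single relation suffices, and it may involve derivatives transversal to the orbit.

The proof rests on one observation. Modulo kernels of finite rank, the Fay identity is a comultiplication. The Cauchy--Baker--Akhiezer kernel is group-like for it, and the first derivatives of the kernel in the parameters are primitive. This lets us adapt two arguments from the theory of coalgebras: Sweedler's correspondence between coideals and subfields \cite{Sw}, and the reduction to primitive elements of Heyneman and Radford \cite{HR}. We give both in full.

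\subsection{Hodge integrals}

Let $c(\nu)$ be the sum of the contents of a partition $\nu$, and put
\begin{equation}\label{MV}
\tau_f(\bt)=\sum_\nu q^{f c(\nu)}\,s_\nu(1,q,q^2,\dots)\,s_\nu(\bt).
\end{equation}
By the Mari\~no--Vafa formula \cite{MV,LLZ,OP}, after a rescaling of the times the expansion of $\log\tau_f$ at $q=1$ generates the triple Hodge integrals
\[
\int_{\overline{\mathcal M}_{g,n}}\frac{\Lambda^\vee_g(1)\Lambda^\vee_g(-f)\Lambda^\vee_g(f-1)}{\prod_i(1-\mu_i\psi_i)} .
\]
Zhou \cite{Z} showed that $\tau_f$ is a KP tau-function. Takasaki \cite{T} found reductions of Volterra and Gelfand--Dickey type for rational framing $f$. For irrational framing we obtain the opposite behavior.

\begin{theorem}\label{T3}
Let $0<q<1$, and let $f$ be real and irrational.
\begin{enumerate}
\item[(a)] $\tau_f$ satisfies no loop equation. In particular, it satisfies no Virasoro constraint.
\item[(b)] Every algebraic relation over $\bk_0$ between the series $\p_f^k\p_\bt^\alpha\tau_f$ holds for all one-parameter families of KP tau-functions.
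\end{enumerate}
For rational $f$ statement (b) fails.
\end{theorem}

This concerns the times of (\ref{MV}). The Virasoro constraints of \cite{A2} for the same integrals are written in other variables. The cut-and-join equation does not contradict (b), because it contains infinitely many derivatives.

\subsection{Organization of the paper}

Section \ref{S2} recalls the Grassmannian description of the hierarchy and proves Theorem \ref{T1}(a). Section \ref{S3} studies the Cauchy--Baker--Akhiezer kernel modulo kernels of finite rank. Theorems \ref{T2} and \ref{T1}(b) are proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

\subsection*{Notation}

We write $\p_k=\p/\p t_k$ and $\xi=\sum_{k>0}t_kz^k$. The ring $\C[[\bt]]$ is completed with respect to the weights $\deg t_k=k$. The symbol $\res$ denotes the coefficient of $z^{-1}$. The \emph{rank} of a series in two variables is the rank of its matrix of coefficients.

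\section{Sato Grassmannian and linear constraints}\label{S2}

\subsection{Additional symmetries}

We use the following standard facts \cite{MJD,FKN,ASvM,A1}.
\begin{itemize}
\item The operators $\widehat\ta$ and the identity span a Lie algebra.
\item For $g\in H$, the operator $\widehat g$ is a finite combination of the $\p_k$ plus a linear form in $\bt$.
\item The operator $e^{s\widehat\ta}$ maps tau-functions to tau-functions over $\C[[s]]$ and moves $\W$ with velocity $[\ta]$.
\item If $[\ta]=0$, then $\tau_\W$ is an eigenvector of $\widehat\ta$.
\end{itemize}
An operator $\ta$ is almost KS exactly when $[\ta]$ has finite rank. Such operators form an algebra, which does not change when $\W$ is replaced by a commensurable subspace. We will often use that a nonzero operator of order $n$ has a kernel of dimension at most $n$ in $H$.

\begin{lemma}\label{Lgeneric}
For every non-scalar $\ta\in\D$ and every $\rho$ there is a point of the big cell at which the rank of $[\ta]$ exceeds $\rho$.
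\end{lemma}
\begin{proof}
Let $S\subset H$ be finite-dimensional. Suppose that $h$ and $\ta h$ are linearly dependent modulo $S$ for every polynomial $h$. Then, for some constant $c$, the operator $\ta-c$ maps a complement of $S\cap H_+$ in $H_+$ into $S$. This is impossible. By induction we find polynomials $h_0,\dots,h_\rho$ such that all $h_l$ and $\ta h_l$ are linearly independent.

The points of the big cell are the graphs of linear maps $T:H_+\to H_-$. Take $T$ with $Th_l=0$ for all $l$. Modulo its graph, $x\in H$ is equal to $x_--Tx_+$. Inside the span of the $\ta h_l$, the map $x\mapsto x_-$ is injective on the subspace where $x_+$ is a combination of the $h_l$. On a complement of this subspace the values $Tx_+$ can be prescribed freely. We choose them so that the $\ta h_l$ are independent modulo the graph.
\end{proof}

\begin{remark}\label{R1}
Let $\W=\C\varphi+z\C[z]$, where $\varphi\in1+H_-$ satisfies no nontrivial linear differential equation with rational coefficients and rational right hand side. Then $z$ is an almost KS operator. A KS operator $\ta$ maps an infinite-dimensional space of polynomials to polynomials, so its coefficients are rational by Cramer's rule. Since $(\ta-c)\varphi$ is a polynomial for some $c\in\C$, we get $\ta=c$. By Theorem \ref{T1}, $\tau_\W$ satisfies a non-universal polynomial $W$-constraint but no loop equation.
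\end{remark}

\subsection{Loop equations}

Under the boson--fermion correspondence $\tau_\W$ becomes the semi-infinite wedge product $|\W\rangle$ of a basis of $\W$. For $h\in H$ let $\psi_h$ be the wedge product with $h$, and let $\psi^*_h$ be the contraction with the functional $\res(h\,\cdot)$. The vector $|\W\rangle$ is annihilated by $\psi_h$ for $h\in\W$ and by $\psi^*_h$ for $h\in\W^\perp$. Here $\W^\perp$ is the annihilator for the residue pairing, and $\W^{\perp\perp}=\W$. Normally ordered differential polynomials in $J$ are the same fields as normally ordered differential polynomials of charge zero in $\psi(z),\psi^*(z)$ \cite[Chapter 5]{Kac}.

\begin{proof}[{\bf Proof of Theorem \ref{T1}(a)}]
A non-scalar KS operator $\ta$ gives the loop equation $\widehat\ta\tau_\W=c\tau_\W$. The operator $\widehat\ta$ is non-scalar by Lemma \ref{Lgeneric}.

Conversely, let $X|\W\rangle=c|\W\rangle$. Write $X=X_0+\dots+X_n$, where $X_k$ has degree $k$ in each of $\psi$ and $\psi^*$, and $X_n\neq0$. Since $X$ is non-scalar, $n\ge1$. The iterated supercommutator of $X$ with $\psi_{h_1},\dots,\psi_{h_n},\psi^*_{h_1^*},\dots,\psi^*_{h_n^*}$ is a scalar
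\[
B(h_1,\dots,h_n;h^*_1,\dots,h^*_n).
\]
The form $B$ is the residue of a multilinear differential polynomial with coefficients in $H$. It is alternating in each group of arguments. It is nonzero, because its values on monomials are the coefficients of $X_n$. If all $h_i\in\W$ and all $h_i^*\in\W^\perp$, then each successive supercommutator annihilates $|\W\rangle$. Hence $B$ vanishes on $\W^n\times(\W^\perp)^n$.

Integration by parts gives $B=\res h_1^*\,\ta h_1$, where $\ta\in\D$ depends on the remaining arguments. When these lie in $\W$ and $\W^\perp$, the operator $\ta$ is a KS operator.

If $n=1$, then $X=\pm\widehat\ta+\mathrm{const}$, so $\ta$ is non-scalar. If $n\geq2$, the coefficients of $\ta$ are multilinear differential polynomials in the remaining arguments, not all zero. The spaces $\W$ and $\W^\perp$ are infinite-dimensional, so we can choose these arguments in them, one at a time, so that $\ta\neq0$. Since $B$ is alternating, $\ta h_2=0$. Thus $\ta$ is non-scalar.
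\end{proof}

\subsection{Cauchy--Baker--Akhiezer kernel}\label{Skernel}

With $[z^{-1}]=(z^{-k}/k)_{k>0}$, put
\begin{equation}\label{K}
K(z,w)=\frac{\tau(\bt+[z^{-1}]-[w^{-1}])}{(w-z)\,\tau(\bt)}=\frac1{w-z}+\sum_{i,j\ge0}A_{ij}(\bt)\,z^{-i-1}w^{-j-1}.
\end{equation}
The series
\[
\varphi_j=z^j+\sum_iA_{ij}z^{-i-1},\qquad \varphi_i^*=z^i-\sum_jA_{ij}z^{-j-1}
\]
are bases of $e^\xi\W$ and of its annihilator. We have $K=\sum_j\varphi_j(z)w^{-j-1}$ for $|w|>|z|$, and $K=-\sum_iz^{-i-1}\varphi_i^*(w)$ for $|z|>|w|$. In these coordinates the hierarchy reads
\begin{equation}\label{flows}
\begin{split}
\p_kA_{ij}&=\res z^k\varphi_j\varphi_i^*=A_{i+k,j}-A_{i,j+k}-\sum_{a+b=k-1}A_{aj}A_{ib},\\
\p_k\log\tau&=\sum_{i+j=k-1}A_{ij}.
\end{split}
\end{equation}
Introduce the derivation $\delta=\delta_\lambda=\sum_{k>0}\lambda^{-k-1}\p_k$. Summing the first equation gives the confluent Fay identity
\begin{equation}\label{Fay}
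\delta K(z,w)=-K(z,\lambda)K(\lambda,w)+\Big(\frac1{\lambda-z}+\frac1{w-\lambda}\Big)K(z,w).
\end{equation}
Its coefficients for large $\lambda$ are
\begin{equation}\label{dK}
\p_kK=(z^k-w^k)K+\sum_{i+j=k-1}\varphi_j(z)\varphi_i^*(w).
\end{equation}
All these formulas also hold for families, coefficientwise in $\bs$.

For $g\in H$ the tangent vector $[g]$ has the matrix $\res g\varphi_j\varphi_i^*$, and
\begin{equation}\label{gvec}
\sum_{i,j}z^{-i-1}w^{-j-1}\res g\varphi_j\varphi_i^*=(g(z)-g(w))K(z,w)+\text{a series of finite rank}.
\end{equation}
For positive powers of $z$ this is (\ref{dK}). For $g\in\C+H_-$ it holds without the last term, by direct expansion. In particular, $g$ is almost KS if and only if $(g(z)-g(w))K|_{\bt=\mathbf0}$ has finite rank.

The flows carry a tangent vector $v$ to $e^\xi ve^{-\xi}$. So if $v$ has rank $\rho$, the corresponding variation of the matrix $(A_{ij}(\bt))$ has rank at most $\rho$ identically in $\bt$.

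\section{Kernels modulo finite rank}\label{S3}

\subsection{Fields of series}

Put
\[
\bk=\Frac\C[[\bt]],\qquad \Omega_n=\Frac\C[[\bt]][[z_1^{-1},\dots,z_n^{-1}]],\qquad L=\Omega_1\subset\bk((z^{-1})).
\]
The common constants of the $\p_k$ in $\bk$ are the complex numbers. Let $R_n=L\otimes_\bk\dots\otimes_\bk L\subset\Omega_n$ be the ring of finite sums of products of functions of one variable, and let $E_n=\Frac R_n$. We abbreviate $\Omega=\Omega_2$, $R=R_2$ and $E=E_2$. A series with coefficients in $\C[[\bt]]$ lies in $R$ exactly when it has finite rank, and then it also has finite rank at $\bt=\mathbf0$.

We use three variables $z,\lambda,w$. For $y\in\Omega$ we write $y_{12}=y(z,\lambda)$ and $y_{23}=y(\lambda,w)$. Without subscripts, $y$ means $y(z,w)$. The symbol $L_z$ denotes the copy of $L$ in the variable $z$, and similarly for the other variables.

Expansion in $z^{-1}$ and $w^{-1}$ with coefficients in $L_\lambda$ shows that multiplication embeds $\Omega_{12}\otimes_{L_\lambda}\Omega_{23}$ into $\Omega_3$. Put
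\[
Q=\Omega/R,\qquad \N=\Omega_{12}L_w+L_z\Omega_{23},
\]
where products of spaces mean finite sums of products. Then $\N$ is an $R_3$-module, and
\begin{equation}\label{QQ}
(\Omega_{12}\otimes_L\Omega_{23})/\N=Q\otimes_LQ,\qquad \delta R\subset\N .
\end{equation}
Note that $\N$ contains $\big(\frac1{\lambda-z}+\frac1{w-\lambda}\big)R$.

\begin{lemma}\label{Lprod}
If $y^1,\dots,y^r\in\Omega$ are linearly independent in the $E$-vector space $\Omega/E$, then the products $y^a_{12}y^b_{23}$ are linearly independent over $E_3$ modulo $E_3\N$.
\end{lemma}
\begin{proof}
Extend $1,y^1,\dots,y^r$ to a basis of $\Omega$ over $E$. The products of basis elements form a basis of $\Omega_{12}\otimes_L\Omega_{23}$ over $E_{12}\otimes_LE_{23}$. The fraction field of this ring is $E_3$, so the products are independent over $E_3$. The space $E_3\N$ is spanned by the products in which one factor is $1$.
\end{proof}

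\subsection{Kernels with separated denominators}

\begin{proposition}\label{Ptors}
If $K\in E$, then some nonconstant element of $H$ is an almost KS operator of $\W$.
\end{proposition}

\begin{proof}
The ideal $\fa=\{D\in R: DK\in R\}$ is nonzero. Let $\fr$ be its radical. Since $K$ has a pole at $z=w$, the elements of $\fr$ vanish on the diagonal. By (\ref{dK}), the ideal $\fa$ is stable under all $\p_k$. In characteristic zero the same then holds for $\fr$. Applying $\delta$ to $DK\in R$ and using (\ref{Fay}), we get
\begin{equation}\label{key}
D\,K_{12}K_{23}-\delta D\cdot K\in\N\qquad\text{for } D\in\fa .
\end{equation}

\emph{Step 1: a subfield of $L$.} Multiply (\ref{key}) by a second element of $\fa$. The second term then lies in $\N$, so $\fa^2K_{12}K_{23}\subset\N$. The class of $K$ generates a submodule of $Q$ isomorphic to $R/\fa$. By (\ref{QQ}), the map $D\mapsto D(z,w)$ sends $\fa^2$ to zero in $(R/\fa)\otimes_L(R/\fa)$. Put $C=R/\fr$. In characteristic zero $C\otimes_LC$ is reduced, so $\fr$ is sent to zero in $C\otimes_LC$.

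Let
\[
F=\{f\in L:\ f(z)-f(w)\in\fr\}.
\]
This is a field containing $\bk$, and it is stable under the $\p_k$. Following Sweedler \cite{Sw}, we show that $F\neq\bk$.

Choose $b_j\in L$ such that the $b_j(w)$ form a basis of $C$ over $L_z$. Then $\fr$ is spanned over $L_z$ by elements of the form
\[
D=b(w)-\sum_j\chi_j(z)b_j(w).
\]
Both $D(z,w)$ and $D(\lambda,w)$ vanish in $C\otimes_LC$. Subtracting them gives $\sum_j(\chi_j(\lambda)-\chi_j(z))\otimes b_j(w)=0$, so $\chi_j\in F$. Restriction to the diagonal gives $b=\sum_j\chi_jb_j$. Hence $D=\sum_j(\chi_j(w)-\chi_j(z))b_j(w)$. Since $\fr\ne0$, we conclude that $F\neq\bk$.

Fix $f\in F\setminus\bk$ and put $u=f(z)-f(w)$. Let $e\geq1$ be minimal with $M=u^eK\in R$. Then $M\notin uR$. Our aim is to prove that $e=1$.

\emph{Step 2: $F$ is algebraic over $\bk(f)$.} Suppose that $\tilde f\in F$ is transcendental over $\bk(f)$, and put $\tilde u=\tilde f(z)-\tilde f(w)$. The ring $R$ is free over $\bk(f,\tilde f)\otimes_\bk\bk(f,\tilde f)$. The quotient of the latter ring by $u$ is a domain in which $\tilde u\neq0$. So $\tilde u$ is not a zero divisor in $R/uR$. But a power of $\tilde u$ lies in $\fa$, and this power multiplies $M$ into $uR$. This is a contradiction.

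\emph{Step 3: $g(z,\lambda)=\delta_\lambda f(z)$ has finite rank.} Take $D=u^e$ in (\ref{key}) and multiply by $u$:
\[
u^{e+1}K_{12}K_{23}-e\,\big(g(z,\lambda)-g(w,\lambda)\big)M\in u\N .
\]
Multiply this by $D_{12}$, for any $D\in\fa$, and reduce modulo $L_z\Omega_{23}$. We find that the class of $D_{12}\,g\otimes M$ lies in $u\,(Q\otimes_\bk L_w)$. Since $Q$ is a vector space over $L_z$, the module $Q\otimes_\bk L_w$ is a direct sum of copies of $R$. As $M\notin uR$, it follows that the class of $D_{12}\,g$ in $Q$ is zero. Thus $\fa g\subset R$.

For the rest of this step all functions depend on $(z,\lambda)$. Let $R'=F\otimes_\bk L\subset R$. It consists of the elements of $R$ whose coefficients in $\lambda^{-1}$ lie in $F$. The coefficients $\p_kf$ of $g$ lie in $F$, so $(\fa\cap R')g\subset R'$. Let $\fm\subset R'$ be the maximal ideal of elements vanishing on the diagonal. It is generated by the differences $\tilde f(z)-\tilde f(\lambda)$ with $\tilde f\in F$. Hence each element of $\fm$ has a power that multiplies $g$ into $R'$.

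Let $n\ge 0$ be minimal with $u^ng\in R'$, and suppose that $n\geq1$. Write $f=p_1/p_2$ with $p_1,p_2\in\C[[\bt]][[z^{-1}]]$. Then $p_2(z)^2g$ is a power series, so $g$ has no pole on the diagonal. Therefore $u^ng\in\fm$.

For $\tilde f\in F$ let $P(f,\tilde f)=0$ be its minimal equation, which exists by Step 2. Subtract this equation at $\lambda$ from the same equation at $z$. This gives $y\,(\tilde f(z)-\tilde f(\lambda))\in uR'$, where $y\in R'$ restricts on the diagonal to $\p P/\p\tilde f\neq0$. Taking a product of such elements, we find $y\in R'\setminus\fm$ with $y\,u^ng\in uR'$.

The ideal of elements of $R'$ that multiply $u^{n-1}g$ into $R'$ now contains $y$, and its radical contains $\fm$. It is therefore the unit ideal. This contradicts the minimality of $n$, so $g\in R'$.

\emph{Step 4: $e=1$.} By Step 3 the elements $\p_kf$ span a finite-dimensional space over $\bk$. Hence $\delta(u^e)$ is a finite combination of the elements $\p_k(u^e)\in\fa$ with coefficients in $L_\lambda$. So $\delta(u^e)K\in\N$, and (\ref{key}) gives
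\[
u^e=(u_{12}+u_{23})^e=0\quad\text{in }(R/\fa)\otimes_L(R/\fa).
\]
In $R/\fa$ we have $u^e=0$ and $u^{e-1}\neq0$. Thus $1,u,\dots,u^{e-1}$ are linearly independent over either copy of $L$. If $e\ge2$, the term $e\,u_{12}u_{23}^{e-1}$ of the binomial expansion cannot cancel. Therefore $e=1$.

\emph{Step 5: specialization to $\bt=\mathbf0$.} The series $D=p_1(z)p_2(w)-p_2(z)p_1(w)$ is nonzero and has coefficients in $\C[[\bt]]$. By Step 4, $DK$ has finite rank. Let $D_*$ be the component of $D$ of lowest weight in $\bt$. The component of lowest weight of $DK$ is $D_*K|_{\bt=\mathbf0}$. The vanishing of minors passes to components of lowest weight. So this product has finite rank, and $D_*$ has rank at most two.

Substitute for $\bt$ in $D_*$ numerical values at which it does not vanish. We obtain a nonzero antisymmetric series of rank two over $\C$. It has the form $h_1(z)h_2(w)-h_2(z)h_1(w)$ with $h_1,h_2\in H$, and its product with $K|_{\bt=\mathbf0}$ has finite rank. By (\ref{gvec}), the nonconstant series $h_1/h_2$ is an almost KS operator.
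\end{proof}

\section{Families and nonlinear constraints}\label{S4}

For a family of tau-functions write its kernel as $\sum_\beta K_\beta\bs^\beta$. From now on $K=K_0$. For $l=1,\dots,m$ we write $K^l$ for the coefficient of $s_l$.

\subsection{From algebraic relations to linear relations}

By (\ref{dK}), in the $E$-vector space $\Omega/E$ we have
\begin{equation}\label{eig}
\p_kK_\beta(z,w)=(z^k-w^k)K_\beta(z,w),\qquad \p_kK_\beta(w,z)=(w^k-z^k)K_\beta(w,z).
\end{equation}
Suppose that the $K_\beta$ are linearly dependent in $\Omega/E$. Take a dependence with minimal support, normalized so that one coefficient is $1$. Applying $\p_k-(z^k-w^k)$ gives a dependence with smaller support, which must be trivial. So \emph{the coefficients of a normalized minimal dependence are annihilated by $\delta$}.

\begin{lemma}\label{Llin}
If the series $A_{\beta,ij}$ are algebraically dependent over $\bk_0$, then the $K_\beta$ are linearly dependent in $\Omega/E$.
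\end{lemma}
\begin{proof}
Take a relation of minimal degree, and let $c_{\beta,ij}\in\bk$ be the values of its partial derivatives. They are not all zero. Apply $\delta_z$ to the relation. By (\ref{flows}), $\delta_zA_{ij}$ differs from $\varphi_j\varphi_i^*$ by a polynomial in $z$. By the chain rule, $\delta_z$ maps $\bk_0$ into the $\bk$-span $\bk H$ of $H$. Hence
\begin{equation}\label{conormal}
\sum_{\beta,i,j}c_{\beta,ij}\,\big(\varphi_j(z)\varphi_i^*(z)\big)_\beta\in\bk H,
\end{equation}
where the subscript $\beta$ denotes the coefficient of $\bs^\beta$.

Now apply $\delta_w$ to (\ref{conormal}). The right hand side and the terms containing $\delta_wc_{\beta,ij}$ give elements of $R$. Expanding (\ref{Fay}) for large $w$ and for large $z$, and renaming the variables, we find
\[
\delta_w\varphi_j(z)\equiv-K(z,w)\varphi_j(w),\qquad \delta_w\varphi_i^*(z)\equiv-K(w,z)\varphi_i^*(w)\pmod E .
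\]
These congruences hold for the whole family, coefficientwise in $\bs$. It follows that
\[
\sum_\gamma\big(D_\gamma(w,z)K_\gamma(z,w)+D_\gamma(z,w)K_\gamma(w,z)\big)\in E,
\]
where
\[
D_\gamma(z,w)=\sum_{\beta\geq\gamma}\sum_{i,j}c_{\beta,ij}\big(\varphi_j(z)\varphi_i^*(w)\big)_{\beta-\gamma}\in R .
\]
If $\gamma$ is maximal among the indices with some $c_{\gamma,ij}\ne0$, then $D_\gamma\neq0$. So the kernels $K_\gamma(z,w)$ and $K_\gamma(w,z)$, taken together, are dependent in $\Omega/E$.

Take a minimal dependence between them. After exchanging $z$ and $w$ if necessary, we may assume that some $K_\gamma(z,w)$ has coefficient $1$. Apply $\p_1-(z-w)$. By (\ref{eig}) and minimality, the coefficient $h$ of any transposed kernel satisfies $\p_1h=2(z-w)h$. Since $\p_1$ does not raise the degree in $z$, this forces $h=0$.
\end{proof}

\subsection{Reduction to the first order}

\begin{lemma}\label{Lindep}
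If (\ref{cond}) holds, then the $K_\beta$ are linearly independent in $\Omega/E$.
\end{lemma}
\begin{proof}
Suppose not, and let $n$ be minimal such that the $K_\beta$ with $|\beta|\leq n$ are dependent. By Proposition \ref{Ptors} and (\ref{cond}) we have $K\notin E$, so $n\ge1$.

Consider any relation $\sum_\beta h_\beta K_\beta\in E$ with $h_\beta\in E$ and $\delta h_\beta=0$. Apply $\delta$ to it. Since $\delta E\subset E_3\N$, the Fay identity (\ref{Fay}) for the family gives
\begin{equation}\label{coprod}
\sum_{\beta',\beta''}h_{\beta'+\beta''}(z,w)\,K_{\beta'}(z,\lambda)K_{\beta''}(\lambda,w)\in E_3\N .
\end{equation}

\emph{The case $n\geq2$.} Use a normalized minimal dependence among the $K_\beta$ with $|\beta|\le n$. Extend the $K_\beta$ with $|\beta|<n$ to a basis of $\Omega/E$, and expand (\ref{coprod}) by Lemma \ref{Lprod}. Consider the coefficient of $K_{\beta'}(z,\lambda)K_{\beta''}(\lambda,w)$ with $|\beta'|=1$ and $|\beta''|=n-1$. A term of (\ref{coprod}) with one factor of order $n$ has $K_0$ as its other factor, so it does not contribute. The coefficient is therefore $h_{\beta'+\beta''}$. Hence $h_\beta=0$ for all $|\beta|=n$, which contradicts the minimality of $n$.

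\emph{The case $n=1$.} Choose a set $I$ such that $K$ and the $K^l$, $l\in I$, form a basis of the span of $K,K^1,\dots,K^m$ in $\Omega/E$. For some $r\notin I$ we have
\[
K^r\equiv h_0K+\sum_{l\in I}h_lK^l\pmod E .
\]
This dependence is minimal, so $\delta$ annihilates its coefficients. Substitute it into (\ref{coprod}) and compare coefficients by Lemma \ref{Lprod}. We obtain
\[
h_l(z,\lambda)=h_l(z,w)=h_l(\lambda,w)\quad(l\in I),\qquad h_0(z,w)=h_0(z,\lambda)+h_0(\lambda,w).
\]
Thus $h_l\in\C$ for $l\in I$. The derivative $\p_zh_0$ depends on neither $w$ nor $\bt$, and it has no residue. So it equals $g'(z)$ for some $g\in H$, and the last identity gives $h_0=g(z)-g(w)$.

Put
\[
y=K^r-\sum_{l\in I}h_lK^l-(g(z)-g(w))K\in E .
\]
We claim that $y\in R$. By (\ref{Fay}),
\[
\delta y=-y_{12}K_{23}-K_{12}y_{23}+\Big(\frac1{\lambda-z}+\frac1{w-\lambda}\Big)y .
\]
Choose a nonzero $D\in R$ with $Dy\in R$. Then $D^2\delta y=D\,\delta(Dy)-Dy\,\delta D$ lies in $\N$. Hence
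\[
D(z,w)^2\,(y\otimes K+K\otimes y)=0\quad\text{in }Q\otimes_LQ .
\]
Since $K\notin E$, there is an $E$-linear functional $\Omega\to E$ that vanishes on $E$ and sends $K$ to $1$. Apply it to the second factor. This gives $D(z,w)^2(y\otimes1)=0$ in $Q\otimes_LE$, and hence in its submodule $Q\otimes_LR=Q\otimes_\bk L_w$. The latter is a free module over the domain $R$ in the variables $(z,w)$. Therefore $y=0$ in $Q$, as claimed.

Now set $\bt=\mathbf0$. By (\ref{gvec}), the tangent vector $v_r-\sum_{l\in I}h_lv_l-[g]$ has finite rank. This contradicts (\ref{cond}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
Assume (\ref{cond}). By Lemmas \ref{Llin} and \ref{Lindep}, the $A_{\beta,ij}$ are algebraically independent over $\bk_0$.

Suppose that there is a relation which also involves $\tau_0$ or the $F_\beta$, and take one, $\Phi$, of minimal degree. Let $e_0$ be the value of $\tau_0\,\p\Phi/\p\tau_0$, and let $e_\beta$, $\beta\neq0$, be the value of $\p\Phi/\p F_\beta$. These are not all zero. Let $n$ bound the indices $i,j$ occurring in $\Phi$. Let $\bk_1$ be generated over $\bk_0$ by all $A_{\beta,ij}$ with $\min(i,j)\leq n$. Let $\bk_2$ be generated over $\bk_1$ by $\tau_0$ and the finitely many $F_\beta$ occurring in $\Phi$.

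The field $\bk_0$ is stable under $\p_k$. By (\ref{flows}), $\p_kA_{\beta,ij}\in\bk_1$ for $i,j\le n$. So applying $\p_k$ to the relation gives
\[
\sum_\beta e_\beta\sum_{\substack{i+j=k-1\\ i,j>n}}A_{\beta,ij}\in\bk_2 .
\]
For $k\geq2n+3$ these are infinitely many nontrivial linear relations over $\bk_2$. They involve disjoint sets of elements, all of which together are algebraically independent over $\bk_1$. This is impossible, since $\bk_2$ has finite transcendence degree over $\bk_1$. The independence is proved.

By (\ref{flows}), all derivatives of the family are universal polynomials in these independent series. A relation between the derivatives is therefore zero as a polynomial in them, and so it holds for every family.

Conversely, suppose that $\sum_lc_lv_l-[g]$ has finite rank $\rho$, with $c\neq0$ or $g$ nonconstant. The variation of $(A_{ij}(\bt))$ along this vector has vanishing minors of size $\rho+1$. These minors are polynomials in the $A_{\beta,ij}$ with $|\beta|\le1$. If $c\neq0$, they are nonzero polynomials, because distinct entries contain distinct variables with $|\beta|=1$. If $c=0$, one of them is nonzero by Lemma \ref{Lgeneric}.
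\end{proof}

\subsection{Polynomial $W$-constraints}

Let $\mathcal A\subset\D$ be the algebra of KS operators of finite order of $\W$, and write $\widehat\ta\tau_\W=c_\ta\tau_\W$ for $\ta\in\mathcal A$.

\begin{proposition}\label{Pcomplete}
Suppose that every almost KS operator of $\W$ lies in $\mathcal A$, and that $\mathcal A\cap H=\C$. Then every polynomial $W$-constraint satisfied by $\tau_\W$ is satisfied by all KP tau-functions $\tau$ such that $\tau(\mathbf0)\neq0$ and $\widehat\ta\tau=c_\ta\tau$ for all $\ta\in\mathcal A$.
\end{proposition}
\begin{proof}
Write $\mathcal A=\C\oplus\mathcal A'$ and $\D=H\oplus\mathcal C\oplus\mathcal A'$, and choose an ordered basis of $\mathcal C$. Using the commutation relations, write each operator $X_i$ of the constraint as a finite sum of ordered monomials. In each monomial the factors from $H$ stand on the left, those from $\mathcal C$ in the middle, and those from $\mathcal A'$ on the right. Only finitely many basis elements $\ta_1<\dots<\ta_m$ of $\mathcal C$ occur.

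For $\tau$ as in the statement, the factors from $\mathcal A'$ act by scalars. So $X_i\tau$ is a linear combination of derivatives at $\bs=\mathbf0$ of the family
\[
e^{s_1\widehat\ta_1}\cdots e^{s_m\widehat\ta_m}\,\tau .
\]
The coefficients are polynomials in linear forms in $\bt$, and they do not depend on $\tau$.

For $\tau=\tau_\W$ this family has $v_l=[\ta_l]$. If $\sum_lc_l\ta_l-g$ is almost KS, then it lies in $\mathcal A$, so $c=0$ and $g\in\C$. Thus (\ref{cond}) holds. By Theorem \ref{T2} the constraint holds for every family, and in particular for the family built from $\tau$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T1}(b)}]
If all almost KS operators of $\W$ are scalar, Proposition \ref{Pcomplete} applies with $\mathcal A=\C$. It says that every polynomial $W$-constraint satisfied by $\tau_\W$ is universal.

Conversely, let $\ta$ be non-scalar, with $[\ta]$ of finite rank $\rho$. By (\ref{K}) we have $\tau A_{ij}=S_{ij}\tau$, where $S_{ij}$ is a differential operator with constant coefficients. For the family $e^{s\widehat\ta}\tau$ this gives
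\[
\tau^2\,\p_sA_{ij}|_{s=0}=\tau\cdot S_{ij}\widehat\ta\tau-\widehat\ta\tau\cdot S_{ij}\tau .
\]
For $\tau=\tau_\W$ all minors of size $\rho+1$ of this matrix vanish. They are polynomial $W$-constraints. By Lemma \ref{Lgeneric}, one of them fails at $\bt=\mathbf0$ for another tau-function.
\end{proof}

\section{Triple Hodge integrals}\label{S5}

\subsection{The Mari\~no--Vafa point}

We first describe the almost KS operators of order zero for an arbitrary point.

\begin{lemma}\label{Lfield}
The almost KS operators of $\W$ that lie in $H$ form a field. It is either $\C$ or the function field of an algebraic curve.
\end{lemma}
\begin{proof}
Let $\rho(h)$ be the rank of $(h(z)-h(w))K|_{\bt=\mathbf0}$. Finiteness of $\rho$ is preserved by sums, products and inverses. If $\deg h=-d<0$, then $h$ maps the span of $\varphi_0,\dots,\varphi_{d-1}$ injectively into $H_-$, so $\rho(h)\geq d$.

Let $h_1,h_2$ lie in the field, with $h_1$ nonconstant. Let $P$ be a combination of the monomials $h_1^ih_2^j$ with $i<n$ and $j<d$. Replacing $z$ by $w$ first in $h_1$ and then in $h_2$, we get
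\[
P(z)-P(w)=(h_1(z)-h_1(w))P_1+(h_2(z)-h_2(w))P_2,
\]
where $P_1$ has rank at most $n$ and $P_2$ has rank at most $d$. So a nonzero $P$ has degree at least $-n\rho(h_1)-d\rho(h_2)$. The $nd$ monomials therefore span a space of dimension at most
\[
n\big(\rho(h_1)+|\deg h_1|\big)+d\big(\rho(h_2)+|\deg h_2|\big)+1 .
\]
For $d>\rho(h_1)+|\deg h_1|$ and large $n$ they are dependent. Thus the degree of $h_2$ over $\C(h_1)$ is bounded independently of $h_2$. By the primitive element theorem, the field is a finite extension of $\C(h_1)$.
\end{proof}

Put $\theta=z\p_z$ and $p=q^f$. The point corresponding to (\ref{MV}) is
\[
\W=\tR\,G\,H_+,\qquad \tR=p^{\theta(\theta+1)/2},\qquad G(z)=\prod_{n\geq0}(1-q^n/z)^{-1}.
\]
Indeed, $GH_+$ has the tau-function $\sum_\nu s_\nu(1,q,\dots)s_\nu(\bt)$, and $\tR$ multiplies its term $s_\nu$ by $p^{c(\nu)}$.

The invertible operator $\mathtt U=\tR z\tR^{-1}=p^\theta z$ maps $\W$ onto a subspace of codimension one in $\W$. Hence the automorphism
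\[
\sigma(\ta)=\mathtt U\ta\mathtt U^{-1},\qquad \sigma(z)=pz,\quad\sigma(\theta)=\theta-1,
\]
of $\D$ preserves the algebra of almost KS operators.

By Kronecker's theorem on Hankel matrices, $h\in H$ is almost KS for $H_+$ if and only if it is rational. Up to a constant factor, $\tR^{-1}z^k\tR=z^kp^{-k\theta}$. So $z^k$ is almost KS for $\W$ if and only if $G(p^{-k}z)/G(z)$ is rational. Comparing zeros and poles, we see that this happens exactly when $kf\in\mathbb Z$.

\begin{lemma}\label{LMV}
Let $f$ be irrational. If $P(\theta)+h(z)$ is almost KS, where $P$ is a polynomial and $h\in H$, then $P$ and $h$ are constant.
\end{lemma}
\begin{proof}
First let $P=0$, and suppose that the field of Lemma \ref{Lfield} is not $\C$. Then $\sigma$ is an automorphism of the corresponding curve. It fixes the point defined by the degree in $z$, and its multiplier there is a nonzero power of $p$. An automorphism of infinite order with a fixed point exists only in genus zero, and since the multiplier is not $1$, it is conjugate to a dilation. So the field contains a nonconstant eigenvector of $\sigma$. Such an eigenvector is a multiple of $z^k$ with $k\neq0$. This is impossible, since $kf\notin\mathbb Z$.

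Now let $P$ have degree $n\geq1$. Applying $(\sigma-1)^n$ shows that $(\sigma-1)^nh$ is almost KS, and hence constant. Since $p^k\neq1$ for $k\ne0$, the series $h$ is constant. Applying $(\sigma-1)^{n-1}$ then shows that $\theta$ is almost KS. As $\theta$ commutes with $\tR$, the operator $G^{-1}\theta G=\theta+zG'/G$ is almost KS for $H_+$. So $zG'/G$ is rational. But it has a pole at every point $q^n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
The derivative of $\W$ with respect to $f$ is the tangent vector $\frac12\log q\,[\theta(\theta+1)]$. For irrational $f$, Lemma \ref{LMV} gives (\ref{cond}), and (b) follows from Theorem \ref{T2}. For rational $f$, some $z^k$ with $k\neq0$ is almost KS. Then the minors in the last part of the proof of Theorem \ref{T2} give a relation that violates (b).

By Theorem \ref{T1}(a), to prove (a) we must show that every KS operator
\[
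\ta=\sum_{k\leq d}z^kP_k(\theta),\qquad \deg P_k\leq n,
\]
is scalar. For $0\leq i,j<N$ consider its conjugates by $q^{i\theta}\mathtt U^j$,
\[
\ta_{ij}=\sum_kq^{(i+fj)k}z^kP_k(\theta-j).
\]
The operator $\ta_{ij}$ preserves the space $\tR\,z^{i+j}\prod_{l=1}^i(z-q^{-l})^{-1}GH_+$. All these spaces lie between
\[
\W_-=\tR\,z^{2N}GH_+\qquad\text{and}\qquad \W_+=\tR\prod_{l=1}^N(z-q^{-l})^{-1}GH_+ .
\]
So every linear combination $\mathtt b$ of the $\ta_{ij}$ maps $\W_-$ into $\W_+$.

The elements of $\W_-$ of degree at most $2N+n$ form a space of dimension $n+1$. The nonzero elements of $\W_+$ have degree at least $-N$. If $\mathtt b$ contains only powers $z^k$ with $k<-3N-n$, it annihilates this $(n+1)$-dimensional space, and so $\mathtt b=0$. Hence the $\ta_{ij}$ span a space of dimension at most $(n+1)(3N+n+|d|+1)$.

For large $N$ there is therefore a nontrivial relation $\sum c_{ij}\ta_{ij}=0$. Taking leading coefficients in $\theta$, we get
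\[
\sum_{i,j}c_{ij}\,q^{(i+fj)k}=0\qquad\text{whenever } P_k\neq0 .
\]
The real numbers $i+fj$ are distinct, so this exponential sum has finitely many real zeros $k$. Thus only finitely many $P_k$ are nonzero.

The term $z^kP_k(\theta)$ is a generalized eigenvector of $\sigma$ with eigenvalue $p^k$, and these eigenvalues are distinct. So each term is almost KS. If $P_k\neq0$, applying $(\sigma-p^k)^{\deg P_k}$ shows that $z^k$ is almost KS. By Lemma \ref{LMV} only $k=0$ occurs, and $P_0$ is constant.
\end{proof}

\subsection{General conjecture}

Part (a) of Theorem \ref{T1} allows all local operators, while part (b) allows products of operators from $W_{1+\infty}$. We expect a common generalization.

\begin{conjecture}
Theorem \ref{T1}(b) remains true when the $X_i$ range over the associative algebra generated by all local operators.
\end{conjecture}

Our proof does not give this, because the exponential of a general local operator does not produce a family of tau-functions.

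\end{document}
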